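\documentclass{amsproc}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\newtheorem{corol}[theor]{Corollary}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title[Thin cuts and conformal dimension]{Self-similar continua with thin cuts and large conformal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{asymptotic $q$-energy} of a self-similar space measures the exponential growth rate of its combinatorial $q$-modulus. For spaces defined by graph endomorphisms, Pilgrim and Thurston conjectured that the energy is constant or strictly decreasing in $q$. In the expanding case this would identify the conformal dimension as the unique exponent at which the energy equals $1$.

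We show that uniqueness fails for self-similar sets. For every $Q>1$ we construct a connected self-similar set, satisfying the open set condition, whose conformal dimension is at least $Q$ and whose energy equals $1$ on the whole interval $[1,Q]$. The curves of a given size in this set can all be cut by $\delta^{-o(1)}$ balls of radius $\delta$.

We also disprove the conjecture of Pilgrim and Thurston as stated, by an elementary example that is not expanding. The case of expanding coverings remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The \emph{conformal dimension} of a metric space, which goes back to Pansu~\cite{Pan}, is the infimum of the Hausdorff dimensions of its quasisymmetric images. Allowing only Ahlfors regular images gives the \emph{Ahlfors regular conformal dimension}, which is at least as large. These invariants are central to the quasisymmetric classification of boundaries of hyperbolic groups, Julia sets and self-similar fractals.

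The classical lower bound uses a family of curves of definite diameter. Suppose that such a family carries a probability measure for which the curves meeting any ball of radius $r$ have measure $O(r^\beta)$, where $\beta>0$. Under mild assumptions, Pansu's lemma then shows that the conformal dimension exceeds $1$. Mackay~\cite{Mac} found such families in all complete doubling spaces that are annularly linearly connected. In the other direction, Carrasco Piaggio~\cite{C14} showed that the conformal dimension is $1$ when local cut points are uniformly well spread, so that boundedly many points cut each annulus.

Combinatorial modulus gives finer information. Let $K$ be a compact subset of a Euclidean space and let $q\ge1$ and $\theta,\delta>0$. Consider the closed cubes of the standard grid of side $\delta$ that meet $K$. A nonnegative function $\rho$ on these cubes is \emph{admissible} if, for every curve in $K$ of diameter at least $\theta$, the cubes meeting the curve have total weight at least $1$. Put
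\[
\Mod_q(\theta,\delta):=\inf_{\rho\text{ admissible}}\ \sum_R\rho(R)^q,
\]
and define the \emph{asymptotic $q$-energy} of $K$ as
\[
E_q(K):=\lim_{\theta\to0}\ \limsup_{n\to\infty}\ \Mod_q(\theta,2^{-n})^{1/(qn)}.
\]
This is a non-increasing function of $q$. By a theorem of Carrasco Piaggio~\cite{C13}, also obtained by Keith and Kleiner, the Ahlfors regular conformal dimension of a suitably self-similar space is the critical exponent above which the modulus tends to zero. See \cite{BK,Kig,Nek} for related developments. That theorem does not say whether the modulus grows exponentially below the critical exponent.

Pilgrim and Thurston~\cite{PT} studied this issue for virtual graph endomorphisms, which encode expanding coverings such as hyperbolic rational maps on their Julia sets. In their setting the role of $E_q$ is played by the asymptotic conformal energy $\overline E^q$, recalled in Section~\ref{sect:graphs}. They proved that, for a recurrent forward-expanding endomorphism, the Ahlfors regular conformal dimension of the limit space lies in the interval $[q_*,q^*]$ on which $\overline E^q=1$. Their Conjecture~1.1 asserts that for every recurrent virtual graph endomorphism the function $q\mapsto\overline E^q$ is constant or strictly decreasing. In the expanding case it would give $q_*=q^*$.

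Several results point towards uniqueness of the critical exponent. Park~\cite{Park} proved that the Julia set of a critically finite hyperbolic rational map has conformal dimension $1$ exactly when $\overline E^1=1$. Uniqueness holds for the Laakso-type spaces of Anttila, Eriksson-Bique and Rainio~\cite{AER}. Strict monotonicity of the energy scaling was proved by Cao and Chen~\cite{CC} for a particular carpet, and by Yang~\cite{Yang} under analytic hypotheses on the space.

We show that for general self-similar continua the interval on which the energy equals $1$ can be arbitrarily long. Say that $K$ has \emph{thin cuts} if for every $\varepsilon>0$ there is $C$ with the following property. For every point $x$ and all $0<\delta<r\le1$, there are at most $C(r/\delta)^\varepsilon$ balls of radius $\delta$ whose union meets every continuum in $K$ that meets $B(x,r)$ and has diameter at least $4r$.

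\begin{theor}\label{A} (Theorem~\ref{thm:main}.)
For every $Q>1$ there is a connected and locally connected self-similar subset $K$ of a Euclidean space, satisfying the open set condition, such that
\begin{enumerate}
\item $K$ has thin cuts;
\item every quasisymmetric image of $K$ has positive $Q$-dimensional Hausdorff measure. In particular, the conformal dimension of $K$ is at least $Q$.
\end{enumerate}
\end{theor}

Thus the bounded cuts of \cite{C14} cannot be replaced by cuts of subpolynomial size. The construction also determines the energy.

\begin{corol}\label{B} (Corollary~\ref{cor:flat}.)
For the set $K$ of Theorem~\ref{A} we have $E_q(K)=1$ for all $q\in[1,Q]$, and $E_q(K)<1$ for all large $q$.
\end{corol}

So the analogues of the equality $q_*=q^*$ and of Park's criterion both fail for self-similar continua. Moreover, no change of metric makes the classical lower bound applicable.

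\begin{corol}\label{C} (Corollary~\ref{cor:frostman}.)
No quasisymmetric image of $K$ carries a family of curves as in Pansu's lemma, for any exponent $\beta>0$.
\end{corol}

For the conjecture itself, in the generality in which it is stated, a small example suffices.

\begin{theor}\label{D} (Theorem~\ref{thm:graph}.)
There is a recurrent virtual graph endomorphism of degree $4$ with $\overline E^q=\max\{2^{2/q-1},1\}$ for $1\le q<\infty$. Hence Conjecture~1.1 of \cite{PT} is false.
\end{theor}

The example in Theorem~\ref{D} has an invariant loop that is not contracted. The sets in Theorem~\ref{A} are generated by contractions, but are not constructed as limit spaces of coverings. Neither result decides whether $q_*=q^*$ for forward-expanding virtual graph endomorphisms, and we leave that case open.

The idea behind Theorem~\ref{A} is to make curves carry an infinite word, or tape. In order to travel any distance, a curve has to run a reversible cellular automaton on its tape for arbitrarily many steps. At each time $t$ it passes through a bottleneck whose width depends on the current tape. The automaton forces a $2$-adic hierarchy, so arbitrarily thin bottlenecks are unavoidable. For one particular tape, however, the bottleneck at time $t$ has dimension proportional to $2^{-\nu(t)}$, where $\nu$ is the $2$-adic valuation. The inequality $\nu(t!)\le t$ then shows that thin bottlenecks are too rare to destroy the modulus.

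Several ingredients have precedents. Forcing a hierarchy by local rules is due to Robinson~\cite{Rob}. Kari and Papasoglu~\cite{KP} used diagonal signals to make such rules deterministic, and our three-direction version is close to the tiling of Socolar and Taylor~\cite{ST}. The networks are of the kind used by Laakso~\cite{La} and in~\cite{AER}. The flat interval resembles the freezing phase transitions of Hofbauer~\cite{Hof} and of Bruin and Leplaideur~\cite{BL}.

\section{Self-similar sets and thin cuts}\label{sect:prelim}

\begin{conv}
A \emph{continuum} is a compact connected metric space with more than one point. Balls $B(x,r)$ are open. We use the following standard facts (see \cite{Nad} for continuum theory).
\begin{enumerate}
\item The continua of diameter at least $1$ in a compact space form a compact set in the Hausdorff metric.
\item A continuum that meets $B(x,r)$ and is not contained in $B(x,2r)$ has a subcontinuum of diameter at least $r$ in $\overline B(x,2r)$.
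\item A continuum is not a finite union of totally disconnected compact sets.
\item (Cut wire theorem.) If no connected subset of a compact metric space meets both of two closed sets, then the space splits into two disjoint compact sets, each containing one of them.
\end{enumerate}
\end{conv}

\begin{defn}[Self-similar set]
A finite family of contracting similarities $\varphi_i$ of a Euclidean space determines a unique nonempty compact set $K=\bigcup_i\varphi_i(K)$, called \emph{self-similar}. Its \emph{pieces} are the sets $\varphi_w(K)$, where $\varphi_w$ is a finite composition of the $\varphi_i$. The \emph{open set condition} holds if some nonempty bounded open set contains its images under the $\varphi_i$ and these images are pairwise disjoint.
\end{defn}

Under the open set condition there are $M\ge1$ and $\lambda>0$ such that, for all $x$ and $0<r\le1$, the set $K\cap\overline B(x,2r)$ is covered by at most $M$ pieces with ratios in $[\lambda r,r]$; see~\cite{Hut}. If the intersection graph of the sets $\varphi_i(K)$ is connected, then $K$ is connected and locally connected~\cite{Hata}.

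The next statement reduces thin cuts to an estimate of Hausdorff dimension.

\begin{prop}\label{prop:improve}
Let $K$ be self-similar with the open set condition. Suppose that for every $\varepsilon>0$ some set $Z$ with $\dim_HZ<\varepsilon$ meets every continuum in $K$. Then $K$ has thin cuts.
\end{prop}

\begin{proof}
Fix $\varepsilon$ and $Z$. Consider the $M$-tuples $\psi=(\psi_i)$ of similarities with ratios in $[\lambda,1]$ such that each $\psi_i(K)$ meets $\overline B(0,2)$. They form a compact set. Put $K_\psi=\bigcup_i\psi_i(K)$. Every continuum in $K_\psi$ has a subcontinuum in some $\psi_i(K)$, and so meets $\bigcup_i\psi_i(Z)$. Cover this last set by a sequence of balls whose radii satisfy $\sum_j r_j^\varepsilon\le 4^{-\varepsilon}$.

There is $m$ such that, for all $\psi'$ near $\psi$, the first $m$ balls meet every continuum of diameter at least $1$ in $K_{\psi'}$. Otherwise a Hausdorff limit would be a continuum in $K_\psi$ missing all the balls. By compactness, finitely many of these finite families serve for all tuples. Let $r_0$ be the least radius occurring in them.

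Rescaling, we assign to each ball $B(x,r)$ with $r\le1$ finitely many balls, with radii $r_j\in[r_0r,r/4]$ and $\sum_jr_j^\varepsilon\le r^\varepsilon$. One of them meets any given continuum in $K$ that meets $B(x,r)$ and has diameter at least $4r$. Repeat this replacement on every ball of radius greater than $\delta$. The final balls have radii in $[r_0\delta,\delta]$, and the sum of the $\varepsilon$-th powers of their radii is at most $r^\varepsilon$. Hence there are at most $r_0^{-\varepsilon}(r/\delta)^\varepsilon$ of them.
\end{proof}

\section{A reversible hierarchical automaton}\label{sect:automaton}

The \emph{directions} are the vectors $(0,1)$, $(1,0)$ and $(1,1)$, in this order. They represent the nonzero classes of $\Z^2$ modulo $2$. An \emph{edge} is a pair $(P,e)$, where $P\in\Z^2$ and $e$ is a direction. It runs from $P$ to $P+e$, and its \emph{index} is $\det(P,e)$.

We give each edge a colour $(s,\chi)$ in $\mathcal K:=(\Z/4)^2\times(\Z/2)^2$. Each vertex then has an incoming triple $(s_e,\chi_e)_e$ and an outgoing triple $(s'_e,\chi'_e)_e$ of colours.

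\begin{defn}[The local rule]
A pair of triples \emph{obeys the rule} if there are a direction $d$ and $p\in(\Z/4)^2$, with $p\equiv d\pmod 2$, such that:
\begin{enumerate}
\item[(R1)] $s_e+e=s'_e=p$ for both directions $e\ne d$;
\item[(R2)] $s'_d=s_d$;
\item[(R3)] if $\det(p,d)=2$ in $\Z/4$, then $2s_d+d=p$;
\item[(R4)] the six elements $\chi_e+e$ and $\chi'_e$ have a common value, which is $0$ or $d$.
\end{enumerate}
We call $d$ the \emph{dominant} direction.
\end{defn}

By (R1), $d$ is the majority value modulo $2$ of the three elements $s_e+e$, and also of the three elements $s'_e$. Thus either triple determines the other. We extend the resulting partial bijection, from incoming to outgoing triples, to a permutation $\Psi$ of $\mathcal K^3$.

\begin{defn}[The model colouring]
Let $(P,e)$ have nonzero index, of $2$-adic valuation $n$. There is a unique $m\in[0,2^n)$ with $P-me\in2^n\Z^2$. Put
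\[
s^*(P,e):=2^{-n}(P-me)\bmod4,\qquad \chi^*(P,e):=P\bmod2.
\]
\end{defn}

It follows from the definition that
\[
s^*(2P,e)=s^*(2P+e,e)=s^*(P,e).\tag{\dag}
\]

\begin{lem}\label{lem:model}
Let $P=2^np$ with $p\in\Z^2\setminus2\Z^2$, and suppose that the three edges leaving $P$ have nonzero indices. Then the model colouring obeys the rule at $P$, with dominant direction $d\equiv p\pmod2$.
\end{lem}

\begin{proof}
For $e\ne d$ the index has valuation $n$, so $s_e=p-e$ and $s'_e=p$. In direction $d$ it has valuation $n'>n$. Since $P\notin2^{n'}\Z^2$, we get $s'_d=s_d$. If $\det(p,d)\equiv2\pmod4$, then $n'=n+1$ and $s_d=(p-d)/2$. Finally, $P\bmod2$ is $0$ or $d$.
\end{proof}

\begin{notation}
Put $P(k,t):=(-k,k+t)$. A \emph{wedge} is the set of lattice points in a translate of the real cone $\{P(k,t):0\le t\le k\}$.
\end{notation}

\begin{lem}\label{lem:rigid}
Suppose that a colouring obeys the rule at every vertex of a wedge, and let $r\ge1$. Then there is $V\in\Z^2$ such that, for all $P$ in a smaller wedge, $\chi(P,e)\equiv P-V\pmod2$ and
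\[
s(P,e)=s^*(P-V,e)\quad\text{whenever }2^r\nmid\det(P-V,e).
\]
\end{lem}

\begin{proof}
Consider a connected graph, made of our edges, that is invariant under $2\Z^2$. Any two of its vertices are joined by a path at bounded distance from the segment between them. So a function on its vertices in a wedge that agrees at adjacent vertices is constant on a smaller wedge. Below we pass to smaller wedges without comment.

By (R4), $\chi(P,e)-P$ is independent of $e$ and agrees at adjacent vertices. After a translation it is zero. By (R4) and (R1), we then have $s(P,e)\equiv P\pmod2$ on every edge of odd index. Call a labelling $s$ \emph{normalized} if it has this property and satisfies (R1)--(R3). We prove by induction on $r$ that the assertion about $s$ holds for every normalized labelling, with $V\in2\Z^2$.

Two edges of odd index leave each $P\notin2\Z^2$. Hence the dominant direction at $P$ is $P\bmod2$, and these two edges have the same label $p(P)$. By (R1), $p(P+e)=p(P)+e$ along every edge of odd index. These edges form a connected graph, because lines of different directions meet in lattice points. So $P-p(P)$ is a constant even class modulo $4$. After translating by an element of $2\Z^2$ we have $p(P)=P\bmod4$. This is the case $r=1$.

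Now put $s_1(P,e):=s(2P,e)$. By (R2) at $2P+e$, this also equals $s(2P+e,e)$. Therefore $s_1$ satisfies (R1)--(R3). If $\det(P,e)$ is odd, then (R3) at $2P+e$ gives $2s_1(P,e)\equiv2P\pmod4$. So $s_1$ is normalized. Apply the case $r-1$ to $s_1$, obtaining $V_1\in2\Z^2$. Translation by $2V_1\in4\Z^2$ preserves the conclusion for edges of odd index, and $(\dag)$ gives it for edges of even index.
\end{proof}

We now read colourings along the lines $t=\mathrm{const}$.

\begin{defn}[Tapes and the automaton]
Let $A=B=\mathcal K^2$ and $\Sigma=A\times B$. Define a permutation $f$ of $\Sigma$ by
\[
f\big((v,w^-),(u,w)\big):=\big((v',w),(u',w')\big),\quad\text{where }(u',v',w')=\Psi(u,v,w^-).
\]
A \emph{tape} is a sequence $z=(a_k,b_k)_{k\ge1}$ of letters of $\Sigma$. Let $\sigma$ erase the first letter of a tape, and put
\[
(\Phi z)_k:=f(a_{k+1},b_k).
\]
A letter $((v,w^-),(u,w))$ is \emph{legal} if $(u,v,w)$ is the outgoing triple of a pair obeying the rule. A legal letter is \emph{cold} if the dominant direction is $(1,1)$, and \emph{hot} otherwise. A tape is legal if all its letters are.
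\end{defn}

The maps $\Phi$ and $\sigma$ commute. For $a\in A$ define a map $\Pi_a$ on tapes recursively by
\[
\Pi_a\big(f(a',b)\,z\big):=(a,b)\,\Pi_{a'}(z).
\]
Then $\Phi\Pi_a$ is the identity, and the first $k$ letters of $z$ determine those of $\Pi_a(z)$.

Given a tape $z$, colour the edges leaving $P(k,t)$ by the entries $u,v,w$ of $(\Phi^tz)_k$. For $t\ge1$ the entry $w^-$ is the colour of the diagonal edge leaving $P(k,t-1)$. The edges entering $P(k,t)$ come from $P(k,t-1)$, $P(k+1,t-1)$ and $P(k+1,t-2)$. Hence, for $t\ge2$, the permutation $\Psi$ sends the incoming triple at $P(k,t)$ to the outgoing one. The rule holds at this vertex exactly when $(\Phi^tz)_k$ is legal.

Let $z^*$ be the tape read in this way from the model colouring at $t=0$. Call a tape $z$ \emph{$r$-regular} if there is $k_0\in\Z$ such that $z_k=z^*_{k-k_0}$ for all large $k\not\equiv k_0\pmod{2^r}$. This property is preserved by $\sigma$.

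\begin{prop}\label{prop:automaton}
The following hold.
\begin{enumerate}
\item All letters of $z^*$ are cold. For $t\ge1$ the tape $\Phi^tz^*$ is legal, and its $k$-th letter is hot if and only if $2^{\nu(t)}$ divides $k$.
\item Suppose that $\sigma^t\Phi^tz$ is legal for all $t\ge1$. Then for every $r\ge1$ there is $t\ge1$ such that $\sigma^t\Phi^tz$ is $r$-regular.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Up to sign, the indices at $P(k,t)$ are $k$, $k+t$ and $2k+t$. By Lemma~\ref{lem:model}, $\Phi^tz^*$ is read from the model at time $t$ and is legal. Its $k$-th letter is cold exactly when $\nu(k)=\nu(k+t)$. This means that $t=0$ or $\nu(k)<\nu(t)$.

(2) The colouring defined by $z$ obeys the rule on the wedge $k>t\ge2$. Apply Lemma~\ref{lem:rigid} with $r+1$ in place of $r$, and write $V=P(k_0,t_0)$. The conclusion depends only on $V$ modulo $2^{r+2}$. So we may take $t_0\ge1$ so large that the smaller wedge contains $P(k,t_0)$ and $P(k,t_0-1)$ for all large $k$.

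Put $k'=k-k_0$. After subtracting $V$, the four edges recorded by $(\Phi^{t_0}z)_k$ have indices $k',k',2k',2k'-1$, up to sign. If $2^r\nmid k'$, none of them is divisible by $2^{r+1}$. Hence $(\Phi^{t_0}z)_k=z^*_{k'}$.
\end{proof}

\section{Networks and graph-directed sets}\label{sect:networks}

\begin{conv}
Fix $Q>1$ and put $\kappa=1/(Q-1)$. Fix an integer $N$ with $N^\kappa\ge10^5$. The elements of $\{1,\dots,N\}$ are called \emph{digits}.
\end{conv}

We use the following \emph{kinds} of components:
\begin{itemize}
\item the \emph{tube} and the \emph{sieve}, each with two ports;
\item for each $a\in A$ the \emph{gate} $G_a$, with an outer and an inner port;
\item the \emph{junction} $J_m$, with $m$ ports, where $m=|A|+1$ or $m=N+1$.
\end{itemize}
Every port has a \emph{terminal} $(\ell,i)$ for each letter $\ell$ and digit $i$.

To each kind we attach a network of \emph{nodes} and \emph{wires}. Each node has a kind. A wire joins a port of a node either to a port of another node or to a terminal. The network is a disjoint union of \emph{strands}, and each strand is labelled by a letter $\ell$. Some nodes and wires are declared to be \emph{raised by} an element of $A$. The others are \emph{ordinary}.

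\begin{defn}[The networks]\label{defn:networks}
$ $
\begin{enumerate}
\item The junction $J_m$ has a strand for each $(\ell,i)$. It consists of one node $J_m$, wired to the terminals $(\ell,i)$ of the $m$ ports.

\item The tube has a strand for each $(\ell,i)$. Two nodes $J_{|A|+1}$ are wired to the terminals $(\ell,i)$ of the first and the second port, respectively. For each $a\in A$, these junctions are joined by three nodes wired in series: a gate $G_a$, a sieve, and another gate $G_a$. The inner ports of both gates face the sieve. This sieve and its two wires are raised by $a$.

\item The gate $G_a$ has a strand for each $(\ell,i)$ with $\ell=(a,b)$, $b\in B$. A node $J_{|A|+1}$ is wired to the outer terminal $(\ell,i)$. For each $a'\in A$ it is also wired to the outer port of a node $G_{a'}$. The inner port of that node is joined to the inner terminal $(f(a',b),i)$ by a wire raised by $a'$.

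\item The sieve has a strand for each $(\ell,i)$ with $\ell$ hot. It consists of one sieve, wired to the terminals $(\ell,i)$ of the two ports. For each cold $\ell$ there is a single \emph{cold strand}. In it, for each port, a node $J_{N+1}$ is wired to all $N$ terminals $(\ell,i)$ of that port, and one sieve is wired between these two junctions. Illegal letters have no strand.
\end{enumerate}
\end{defn}

Each port of a node is used exactly once, and each terminal at most once.

We next draw the networks in a cube $I=[-\frac12,\frac12]^D$. Choose $D$ larger than the total number of ports, terminals, nodes and wires of any kind. Let $\mathbf e_1,\dots,\mathbf e_D$ be the standard basis. For each coordinate $h$ fix an injection $\iota_h$ from the set of pairs $(\ell,i)$ to the set of coordinates other than $h$.

\begin{defn}[Types and children]
A \emph{type} is a kind together with an injective assignment of facets of $I$ to its ports. For each type $\tau$ we place components at \emph{sites} in $\{-3,\dots,3\}^D$ as follows.

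If a terminal $\alpha$ is used and its port has outer normal $\pm\mathbf e_h$, place tubes at $\pm3\mathbf e_h+\mathbf e_{\iota_h(\alpha)}$ and $\pm2\mathbf e_h+\mathbf e_{\iota_h(\alpha)}$. The first is called a \emph{boundary tube}. Place the nodes at distinct sites $\mathbf e_j$.

Give each wire its own coordinate $h'$, not used so far for this type. Let $y,y'$ be the sites at its ends, where for a terminal we take the second of its two sites. Place tubes along a shortest lattice path from $y+\mathbf e_{h'}$ to $y'+\mathbf e_{h'}$. The two tubes of a terminal are counted as part of its wire, and all tubes of a raised wire are raised.

The nodes and tubes so placed are the \emph{children} of $\tau$. The ports of a child are assigned to the facets facing its neighbours along the wires. The remaining port of a boundary tube faces outwards. Thus every child $c$ has a site $y_c$ and a type $\tau(c)$.
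\end{defn}

The sites are distinct and nonzero, and only boundary tubes have a coordinate $\pm3$. Every wire has between $1$ and $7$ tubes. Therefore a simple route between terminals of different ports, which has at most five nodes and six wires, contains at most $50$ children.

By \cite{MW} there are unique nonempty compact sets $X_\tau\subseteq I$ such that
\[
X_\tau=\bigcup_{c\text{ child of }\tau}\tfrac17\big(y_c+X_{\tau(c)}\big).
\]
A \emph{cell} of level $n$ in $X_\tau$ is a word $c=c_1\dots c_n$, where $c_1$ is a child of $\tau$ and $c_{k+1}$ is a child of $\tau(c_k)$. It determines a cube of side $7^{-n}$ and a copy $X_c$ of $X_{\tau(c_n)}$ in that cube. The kind and the ports of $c$ are those of $c_n$, and we identify ports with facets of the cube. Infinite words of this form are \emph{addresses} of points.

\begin{lem}\label{lem:contact}
The following hold.
\begin{enumerate}
\item The set $X_\tau$ meets $\partial I$ only in the relative interiors of its ports. Distinct cells of the same level meet only in a common port.
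\item A point of $X_\tau$ on a port has a unique address. This address consists of boundary tubes, and so defines a sequence of terminals $(\ell_k,i_k)_{k\ge1}$. A point on a common port of two cells has the same sequence in both.
\end{enumerate}
\end{lem}

\begin{proof}
Only the cubes of boundary tubes meet $\partial I$, and each of them does so within the relative interior of a port. This proves (1). In particular, two children meet only if they are neighbours along a wire. So a point on a port lies in a unique child, which is a boundary tube, and it lies on the outward port of that tube. The first claim of (2) follows by induction. If the port is normal to $\mathbf e_h$, the position of the point in the port is $\sum_k7^{-k}\mathbf e_{\iota_h(\ell_k,i_k)}$, and this determines the sequence.
\end{proof}

For a child $c$ in a strand labelled $\ell$, define a map on tapes by
\[
g_c(z):=\begin{cases}\ell\,z&\text{if $c$ is ordinary},\\ \ell\,\Pi_a(z)&\text{if $c$ is raised by $a$}.\end{cases}
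\]

\begin{lem}\label{lem:tape}
There are continuous maps $\zeta_\tau$ from $X_\tau$ to the space of tapes such that
\[
\zeta_\tau\big(\tfrac17(y_c+x)\big)=g_c\big(\zeta_{\tau(c)}(x)\big)
\]
for every child $c$ of $\tau$ and every $x\in X_{\tau(c)}$. In particular, $\zeta_\tau$ is constant on each continuum.
\end{lem}

\begin{proof}
The first $k$ letters of $z$ determine the first $k+1$ letters of $g_c(z)$. So $\lim_n g_{c_1}\cdots g_{c_n}(z)$ is independent of $z$ and is a continuous function of the address. Since the space of addresses is compact, it suffices to check that two addresses of one point give the same value.

Consider a point on a port, and let $z=\ell_1\ell_2\dots$ be its sequence of letters. Unless the port is the inner port of a gate, all tubes in its address are ordinary, and the value is $z$. On the inner port of $G_a$, write $\ell_1=f(a',b)$. The value is then $(a,b)\Pi_{a'}(\sigma z)=\Pi_a(z)$.

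Now take two addresses of one point. We may assume that they begin with different children. These are neighbours in a strand, labelled $\ell$ say, and the point has the same sequence $z$ in both. If one child is a gate $G_a$ and the common port is its inner port, the other is a tube raised by $a$. Both values are then $\ell\,\Pi_a(z)$. In all other cases the two children have the same map $g_c$, and both values are $g_c(z)$.
\end{proof}

\section{Cuts of small dimension}\label{sect:cuts}

\begin{defn}[Crossing]
A \emph{crossing} of a tube or sieve $c$ is a continuum in $X_c$ that meets both ports. Its \emph{tape} is the value given by Lemma~\ref{lem:tape}, after $X_c$ is rescaled to the set of its type.
\end{defn}

\begin{lem}\label{lem:cross}
The following hold.
\begin{enumerate}
\item Every continuum in $X_\tau$ contains a crossing of some tube.
\item A crossing of a tube with tape $z$ contains a crossing of a child tube and a crossing of a child sieve, both with tape $\sigma\Phi z$.
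\item A crossing of a sieve with tape $z$ contains a crossing of a child sieve with tape $\sigma z$, in a strand labelled $z_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be a continuum and let $\mathcal F$ be a family of tubes and sieves of one level, none of which has a crossing contained in $\gamma$. By the cut wire theorem, for $c\in\mathcal F$ we can split $\gamma\cap X_c$ into two disjoint compact halves, each containing the points on one port. These halves, together with the sets $\gamma\cap X_c$ for the other cells of that level, form a finite closed cover of $\gamma$. The intersection graph of its nonempty members is connected. By Lemma~\ref{lem:contact}, a half meets other members only through its own port. So any two points of $\gamma$ are joined by a chain of adjacent cells that never passes through a member of $\mathcal F$ from one port to the other.

For (1), let $\mathcal F$ consist of all tubes of level $n$. Of any two adjacent cells at least one is a tube. So if $\gamma$ contains no crossing of a member of $\mathcal F$, then $\diam\gamma\le3\sqrt D\,7^{-n}$. This fails for large $n$.

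For (2), every route between the two ports of a tube passes through a raised tube and through a raised sieve. So the given crossing contains a crossing of a raised child of each kind. The tape $z'$ of either satisfies $z=\ell\,\Pi_a(z')$ for some $\ell$ and $a$. Hence $z'=\Phi\sigma z$.

For (3), every route between the two ports of a sieve passes through a child sieve, and that child is ordinary.
\end{proof}

\begin{prop}\label{prop:cuts}
For every $\varepsilon>0$ and every type $\tau$, there is a set of Hausdorff dimension less than $\varepsilon$ that meets every continuum in $X_\tau$.
\end{prop}

\begin{proof}
A \emph{core address} in a sieve is an address consisting only of sieves. It is determined by the labels of its successive strands, together with one digit for each hot label. Fix $r$. Let $Z_r$ be the set of points that, in some sieve, have a core address whose labels form an $r$-regular tape.

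Fix the sieve, the integer $k_0$, and the place from which the identity in the definition of regularity holds. The letters of $z^*$ are cold. So, beyond that place, the core address is forced at all steps outside one class modulo $2^r$. The corresponding points are covered by $O\big((|\Sigma|N)^{n/2^r}\big)$ cubes of side $7^{-n}$. Taking a countable union gives
\[
\dim_HZ_r\le\frac{\log(|\Sigma|N)}{2^r\log7}.
\]

Let $\gamma$ be a continuum. By Lemma~\ref{lem:cross}(1) it contains a crossing of a tube, with some tape $z$. By part (2), for every $t\ge1$ it contains a crossing of a sieve with tape $\sigma^t\Phi^tz$. Iterating part (3) shows that this tape is legal, and that $\gamma$ contains a point with a core address labelled by it. By Proposition~\ref{prop:automaton}(2), one of these tapes is $r$-regular. Thus $\gamma$ meets $Z_r$, and it remains to take $r$ large.
\end{proof}

\section{A measure on curves}\label{sect:measure}

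Let $X=X_\tau$, where $\tau$ is a tube whose ports are opposite facets. The \emph{time} $t(c)$ of a cell $c=c_1\dots c_n$ of $X$ is the number of raised $c_k$. Put
\[
z(c):=\sigma^n\Phi^{t(c)}z^*.
\]
The \emph{port tape} at a port of $c$ is $z(c)$, except at the inner port of a gate, where it is $\Phi z(c)$. Every sieve has time at least $1$.

For each sequence of digits $\mathbf i=(i_n)_{n\ge1}$ we construct chains $\mathcal C_n(\mathbf i)$ of distinct cells of level $n$. They join the two ports of $X$ and have the following properties:
\begin{itemize}
\item consecutive cells share a port and have the same port tape there;
\item if a cell $c$ of the chain is a gate $G_a$, then $z(c)$ begins with a letter in $\{a\}\times B$.
\end{itemize}

The chain $\mathcal C_0$ is $X$ itself. Given $c\in\mathcal C_n$, write $z(c)=\ell\,(a',b')\dots$ and put $i=i_{n+1}$. The network of $c$ has a strand $(\ell,i)$ or a cold strand $\ell$. For a sieve this holds because $\ell$ is legal. In that strand take the unique simple route that joins the two ports used by the chain, ends at terminals with digit $i$, and uses no gates other than those of kind $G_{a'}$.

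This route ends at the terminals given by the first letters of the port tapes. Hence the routes in consecutive cells join up, and we let $\mathcal C_{n+1}$ be their concatenation. Ordinary children of $c$ have tape $\sigma z(c)$ and raised ones have tape $\Phi\sigma z(c)$, so both properties persist.

Subdividing $[0,1]$ according to these chains gives a continuous curve $\gamma_{\mathbf i}$ in $X$. It has diameter at least $1$, and for every $n$ it lies in the union of the $X_c$ with $c\in\mathcal C_n(\mathbf i)$. Put $\mathcal C(\mathbf i)=\bigcup_n\mathcal C_n(\mathbf i)$. Choose the digits independently and uniformly, and let $\mu(c)$ be the probability that $c\in\mathcal C(\mathbf i)$.

\begin{prop}\label{prop:sum}
Summing over the cells of all levels, we have
\[
\sum_c\mu(c)^{1+\kappa}\le2.
\]
\end{prop}

\begin{proof}
For $c=c_1\dots c_n$, let $u(c)$ be the number of $k$ such that $c_k$ does not lie in a cold strand. For each such $k$, the condition $c\in\mathcal C(\mathbf i)$ determines $i_k$. Hence $\mu(c)\le N^{-u(c)}$. The sum in question is the expectation of $\sum_{c\in\mathcal C(\mathbf i)}\mu(c)^\kappa$. So it suffices to prove, for each fixed $\mathbf i$, that
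\[
\sum_{c\in\mathcal C(\mathbf i)}N^{-\kappa u(c)}\le2.
\]

Put $\omega(t):=2^{t-\nu(t!)}$. Then $\omega(0)=1$, $\omega(t)\ge1$, and
\[
2^{\nu(t)}\omega(t)=2\omega(t-1)\qquad(t\ge1).
\]
Truncate $\mathcal C(\mathbf i)$ at an arbitrary level. For a remaining cell $c$, let $S(c)$ be the sum of $N^{-\kappa(u(c')-u(c))}$ over its remaining descendants $c'$, including $c$. With $t=t(c)$, we claim that
\[
S(c)\le\begin{cases}404\,\omega(t-1)&\text{if $c$ is a sieve},\\ 2\,\omega(t)&\text{otherwise}.\end{cases}
\]
We argue by downward induction on the level.

Suppose that $c$ is a sieve. A sieve in $\mathcal C(\mathbf i)$ has exactly one child sieve there, so we obtain nested sieves $c=c^0,c^1,\dots$, all of time $t$. By Proposition~\ref{prop:automaton}(1), every $2^{\nu(t)}$-th label along this sequence is hot. Therefore $u(c^j)-u(c)\ge\lfloor j/2^{\nu(t)}\rfloor$. Each $c^j$ has at most $50$ other children in the chain. They have time $t$ and are not sieves. Thus
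\begin{align*}
S(c)&\le\sum_{j\ge0}N^{-\kappa\lfloor j/2^{\nu(t)}\rfloor}\big(1+100\,\omega(t)\big)\\
&\le2^{\nu(t)+1}\cdot101\,\omega(t)=404\,\omega(t-1).
\end{align*}

Suppose that $c$ is not a sieve. It has at most $50$ children in the chain, and none of them lies in a cold strand. A child sieve has time $t+1$. Any other child has time $t$ or $t+1$, and $\omega(t+1)\le2\omega(t)$. So each child $c'$ has $S(c')\le404\,\omega(t)$, and
\[
S(c)\le1+50\cdot404\,N^{-\kappa}\omega(t)\le2\,\omega(t).
\]
This proves the claim. Apply it to the cell of level $0$ and remove the truncation.
\end{proof}

\begin{cor}\label{cor:holder}
Let $\rho\ge0$ be a function on cells such that $\sum_{c\in\mathcal C(\mathbf i)}\rho(c)\ge1$ for every $\mathbf i$. Then $\sum_c\rho(c)^Q\ge2^{1-Q}$.
\end{cor}

\begin{proof}
Taking expectations gives $\sum_c\mu(c)\rho(c)\ge1$. The exponents $1+\kappa$ and $Q$ are conjugate, so the result follows from H\"older's inequality and Proposition~\ref{prop:sum}.
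\end{proof}

\section{The self-similar continuum}\label{sect:continuum}

We now assemble the sets $X_\tau$ into a single connected self-similar set. Let $\R^{D'}$ be the direct sum of copies of $\R^D$, one \emph{block} for each type. Regard $X_\tau$ and the sites of the children of $\tau$ as lying in block $\tau$, and identify $\R^{D'}$ with $\R^{D'}\times\{0\}\subseteq\R^{D'+1}$. Fix an integer $H\ge2\sqrt{D'}$ and consider the convex body
\[
U:=\big\{(x,h):\ \|x\|_\infty\le\min\{\tfrac12,\ 1-|h|/H\}\big\}.
\]
Its \emph{poles} are $(0,\pm H)$, and its \emph{axis} is the segment between them. Seen from either pole, $U$ lies within an angle of less than $30^\circ$ of the axis.

For each type $\tau$ and each child $c$ of $\tau$, let $R_c$ exchange the blocks $\tau$ and $\tau(c)$. The \emph{main maps} are
\[
\varphi_c(x,h):=\tfrac17\big(y_c+R_cx,\ h\big).
\]
The bodies $\varphi_c(U)$ are contained in $U$ and lie over distinct cubes of side $1/7$. None of these is the central cube.

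Let $\Upsilon$ be the union of the following segments: the axis of $U$; the vertical segments from the upper poles of the $\varphi_c(U)$ to height $2H/7$; and the edges of the grid $\frac17\{-3,\dots,3\}^{D'}$ at height $2H/7$. This is a connected graph whose edges are parallel to coordinate axes and have rational lengths. Subdivide it into short segments of equal length. For each segment choose a similarity sending the axis of $U$ onto it, using a homothety of positive ratio if the segment is vertical. These are the \emph{bead maps}, and the images of $U$ under them are \emph{beads}.

If the segments are short enough, the beads lie in $U\cap\{\|x\|_\infty<\frac12\}$. They also meet each other and the bodies $\varphi_c(U)$ only at common poles. Indeed, beads on the axis lie in $U$ by convexity, and the rest of $\Upsilon$ is interior to $U$. Beads along perpendicular edges with a common vertex lie in cones that meet only at that vertex.

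\begin{defn}
Let $K$ be the self-similar set of the main maps and the bead maps. Let $\mathcal P$ be the countable set of poles of all the bodies $\varphi_w(U)$.
\end{defn}

The open set condition holds with the interior of $U$. The poles of $U$ are fixed by bead maps and so belong to $K$. Hence the intersection graph of the first-generation pieces is connected, and $K$ is connected and locally connected. Also $X_\tau\subseteq K$ for every $\tau$.

\begin{lem}\label{lem:reduce}
Every continuum in $K\setminus\mathcal P$ lies in $\varphi_w(X_\tau)$ for some word $w$ and some type $\tau$.
\end{lem}

\begin{proof}
Let $Y^n_\tau$ be the union of the pieces $\varphi_{c_1}\cdots\varphi_{c_n}(K)$ over all cells $c_1\dots c_n$ of $X_\tau$. These compact sets decrease to $X_\tau$.

Suppose that $(x,h)\in K$ and $\|x\|_\infty=\frac12$. The point lies in $\varphi_c(K)$, where $c$ is a boundary tube of some type $\tau$. So exactly one coordinate of $x$ equals $\pm\frac12$, and it belongs to block $\tau$. The preimage under $\varphi_c$ has such a coordinate in block $\tau(c)$. Iterating, we find that the point lies in $X_\tau$.

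Now consider a point common to two distinct main pieces $\varphi_c(K)$ and $\varphi_{c'}(K)$. By the previous paragraph it lies over the relative interior of a common facet of their cubes. Thus $y_c-y_{c'}$ is a coordinate vector, up to sign. Both sites are nonzero, so they lie in the same block $\tau$. The previous paragraph then also shows that the point lies in $\varphi_c(X_{\tau(c)})\cap\varphi_{c'}(X_{\tau(c')})$.

We claim that $Y^n_\tau\setminus\mathcal P$ is open and closed in $K\setminus\mathcal P$. For $n=1$ this holds because the sets $Y^1_\tau$ are disjoint and meet the bead pieces only in $\mathcal P$. For the inductive step, the description of common points gives
\[
Y^1_\tau\setminus Y^{n+1}_\tau=\bigcup_{c\text{ child of }\tau}\varphi_c\big(K\setminus Y^n_{\tau(c)}\big).
\]
By induction this set is relatively closed after $\mathcal P$ is removed, which proves the claim.

Let $\gamma\subseteq K\setminus\mathcal P$ be a continuum. Choose a longest word $w$ with $\gamma\subseteq\varphi_w(K)$, and replace $\gamma$ by $\varphi_w^{-1}(\gamma)$. Then $\gamma$ contains a point common to two first-generation pieces. Both must be main pieces, so $\gamma$ meets some $X_\tau$. By the claim, $\gamma\subseteq Y^n_\tau$ for all $n$.
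\end{proof}

\begin{thm}\label{thm:main}
The continuum $K$ has thin cuts, and every quasisymmetric image of $K$ has positive $Q$-dimensional Hausdorff measure.
\end{thm}

\begin{proof}
Given $\varepsilon>0$, take the union of $\mathcal P$ with the images, under all the $\varphi_w$, of the finitely many sets provided by Proposition~\ref{prop:cuts}. This union has Hausdorff dimension less than $\varepsilon$. By Lemma~\ref{lem:reduce} it meets every continuum in $K$. Proposition~\ref{prop:improve} now gives thin cuts.

Let $F:K\to Y$ be an $\eta$-quasisymmetric homeomorphism. This means that $|x-x'|\le\lambda|x-x''|$ implies $d(Fx,Fx')\le\eta(\lambda)\,d(Fx,Fx'')$. By compactness there is $\theta_0>0$ with $\diam F(\gamma_{\mathbf i})\ge\theta_0$ for all $\mathbf i$.

Let $(W_j)$ be a countable cover of $K$ by subsets of positive diameter. Such covers suffice, since singletons can be enlarged at arbitrarily small cost. Let $n_j\ge0$ be least with $\sqrt D\,7^{-n_j}\le\diam W_j$. The set $W_j$ meets a bounded number of cells $c$ of $X$ of level $n_j$, and each of them satisfies
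\[
\diam F(X_c)\le2\eta(3)\diam F(W_j).
\]
Put $\rho(c)=\theta_0^{-1}\diam F(X_c)$ on all cells obtained in this way, and $\rho=0$ on the others.

Each curve $\gamma_{\mathbf i}$ is covered by those of the selected cells that belong to $\mathcal C(\mathbf i)$. Since $F(\gamma_{\mathbf i})$ is connected, $\rho$ satisfies the hypothesis of Corollary~\ref{cor:holder}. Therefore $\sum_j(\diam F(W_j))^Q$ has a positive lower bound independent of the cover.
\end{proof}

\begin{cor}\label{cor:flat}
We have $E_q(K)=1$ for $1\le q\le Q$, and $E_q(K)<1$ for $q>D'+1$.
\end{cor}

\begin{proof}
Fix $0<\theta\le1$. Cover $K$ by finitely many balls of radius $\theta/4$ and apply thin cuts to each. Giving weight $1$ to the grid cubes that meet the resulting balls shows that $\Mod_q(\theta,\delta)=O(\delta^{-\varepsilon})$ for every $\varepsilon>0$. Hence $E_q(K)\le1$.

Let $\rho$ be admissible and choose $n$ with $7^{-n}\le\delta<7^{1-n}$. Give each cell $c$ of $X$ of level $n$ the total weight of the grid cubes meeting $X_c$. Each cell meets boundedly many grid cubes, and conversely. So Corollary~\ref{cor:holder} bounds $\Mod_Q(\theta,\delta)$ below, independently of $\delta$. Thus $E_q(K)\ge E_Q(K)\ge1$ for $q\le Q$.

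Finally, the constant weight $\sqrt{D'+1}\,\delta/\theta$ is admissible. It gives $E_q(K)\le2^{(D'+1)/q-1}$.
\end{proof}

\begin{cor}\label{cor:frostman}
Let $Y$ be a quasisymmetric image of $K$ and let $\beta>0$. No family of curves in $Y$ with diameters bounded below carries a probability measure for which the curves meeting each ball of radius $r$ have measure $O(r^\beta)$.
\end{cor}

\begin{proof}
A quasisymmetric map defined on a compact connected space is H\"older continuous with some exponent $\alpha>0$; see \cite[Chapter~11]{Hei}. By thin cuts, all curves of the family are met by $O(\delta^{-\varepsilon})$ balls of radius $O(\delta^\alpha)$. Such a measure would therefore give $1=O(\delta^{\alpha\beta-\varepsilon})$ as $\delta\to0$. This is false when $\varepsilon<\alpha\beta$.
\end{proof}

\section{Virtual graph endomorphisms}\label{sect:graphs}

We recall the definitions from \cite{PT,Th}. A \emph{virtual graph endomorphism} is a pair of maps $\pi,\phi:\Gamma_1\to\Gamma_0$ of finite graphs, where $\pi$ is a covering. It is \emph{recurrent} if both graphs are connected and $\phi$ is surjective on fundamental groups.

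Pulling back the covering $\Gamma_n\to\Gamma_0$ by $\phi$ defines a covering $\Gamma_{n+1}$ of $\Gamma_1$, and hence of $\Gamma_0$. It also gives a lift $\Gamma_{n+1}\to\Gamma_n$ of $\phi$. Let $\phi^n:\Gamma_n\to\Gamma_0$ be the composition of these lifts. Edge lengths are pulled back from $\Gamma_0$ by the coverings.

For a piecewise linear map $\psi$ and $1\le q<\infty$, put
\[
E^q(\psi):=\Big(\operatorname*{ess\,sup}_y\sum_{x\in\psi^{-1}(y)}|\psi'(x)|^{q-1}\Big)^{1/q}.
\]
This quantity is submultiplicative under composition and unchanged by lifting to covers. Let $E^q[\psi]$ be its infimum over the homotopy class of $\psi$. The \emph{asymptotic conformal energy} is $\overline E^q:=\lim_nE^q[\phi^n]^{1/n}$.

\begin{thm}\label{thm:graph}
There is a recurrent virtual graph endomorphism of degree $4$ with $\overline E^q=\max\{2^{2/q-1},1\}$ for all $1\le q<\infty$.
\end{thm}

\begin{proof}
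Let $\Gamma_0$ be the rose with petals $a,b$ of length $1$. Let $\Gamma_1$ be its cover with vertices $1,2,3,4$, on which $a$ acts as $(12)(34)$ and $b$ acts as $(24)$.

Let $\phi$ map each of the two $a$-cycles homeomorphically onto $a$, with slope $1/2$. It sends $1,3$ to the vertex of $\Gamma_0$ and $2,4$ to the midpoint of $a$. Let it map the $b$-loop at $1$ isometrically onto $b$ and collapse the other $b$-edges. This endomorphism is recurrent, and $E^q(\phi)^q=\max\{2^{2-q},1\}$. The upper bound follows.

By induction, $\Gamma_n$ contains $2^n$ disjoint circles of length $2^n$ that $\phi^n$ maps homeomorphically onto $a$. It also contains a circle of length $1$ mapped homeomorphically onto $b$. Let $\psi$ be homotopic to $\phi^n$. The image of each of these circles has length at least $1$. By H\"older's inequality, a circle of length $L$ therefore contributes at least $L^{1-q}$ to $\int|\psi'|^q$. Since $\Gamma_0$ has length $2$,
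\[
2E^q(\psi)^q\ge\int_{\Gamma_n}|\psi'|^q\ge\max\{2^{n(2-q)},1\},
\]
which gives the lower bound.
\end{proof}

This energy is strictly decreasing on $[1,2]$ and constant on $[2,\infty)$, which proves Theorem~\ref{D}.

\end{document}
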